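\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Clique}{\mathit{Clique}}
\newcommand{\Block}{\mathit{Clique}_{\mathrm{block}}}
\newcommand{\Gnp}{\mathcal{G}}
\newcommand{\rG}{\boldsymbol{G}}
\newcommand{\rX}{\boldsymbol{X}}
\newcommand{\rZ}{\boldsymbol{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\negv}{\operatorname{neg}}
\newcommand{\e}{\mathrm{e}}

\title{A Short Proof That Clique Is Hard on Average\\ for Regular Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of the theorem of Atserias,
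  Bonacina, de~Rezende, Lauria, Nordstr\"om and Razborov that regular
  resolution refutations of the $k$-clique formula on a suitably dense
  Erd\H{o}s--R\'enyi graph have length $n^{\Omega(k)}$. The proof recovers
  their dependence on the edge density and their bound on the failure
  probability. It also extends the range of~$k$ for the block encoding from
  $n^{1/4-\varepsilon}$ to $n^{1/2-\varepsilon}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The clique problem has been a standard example of computational hardness
since the work of Karp~\cite{Karp72}. Exhaustive search finds a $k$-clique in
an $n$-vertex graph in about $n^k$ steps. No algorithm is known to bring the
exponent down to $o(k)$, even on random graphs whose density is just too low
for a $k$-clique to appear.

Proof complexity offers unconditional evidence for this hardness. A search
that finds no $k$-clique has in effect refuted a propositional formula
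asserting that one exists. If all refutations in the relevant proof system
are long, then the search must be slow. For tree-like resolution, Beyersdorff,
Galesi and Lauria~\cite{BGL13} proved a lower bound of $n^{\Omega(k)}$ on
random graphs. Atserias, Bonacina, de~Rezende, Lauria, Nordstr\"om and
Razborov~\cite{ABdRLNR21} obtained the same bound for \emph{regular}
resolution, where a derived clause may be reused but no variable is resolved
twice along a path. They also showed that this system accounts for several of
the best clique algorithms used in practice.

Their proof has two parts. The first runs a random path through the
refutation and finds on it a bottleneck pair of nodes. This requires a
hierarchy of pseudorandomness conditions on the graph (neighbour-dense sets,
mostly neighbour-dense sets, clique-dense graphs) and a separate estimate for
each of three ways in which the path can pass through the pair. The second
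part verifies the conditions for random graphs, by a union bound over all
vertex sets and a chain of conditional Chernoff bounds.

\paragraph{Our contributions}
We replace both parts by shorter arguments, and these work for larger~$k$.

\begin{theorem}[Informal]
  Let $k\le n^{1/2-\varepsilon}$. With high probability, regular resolution
  needs length $n^{\Omega(k)}$ to prove that a random $n$-vertex graph of
  suitable density has no $k$-clique.
\end{theorem}

The vertices of the graph come in $k$ blocks. We divide each block into
\emph{cells}, select one random cell per block, and walk from the empty clause
towards the axioms, accepting selected vertices into the clique whenever a
simple rule allows it. The walk ends with one selected cell entirely
rejected. We cut the walk into a few stretches. By regularity, the clauses at
the cuts tell us in which stretch each vertex of that cell was rejected. In a
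random graph, this partition of the cell gives away a small set that contains
many of the accepted vertices. A random selection is unlikely to meet a fixed
small set many times, so there must be many possibilities for the clauses at
the cuts.

The outline is bottleneck counting in the sense of Haken~\cite{Haken85}, with
bottlenecks of several nodes as in Razborov, Wigderson and
Yao~\cite{RWY02}. From~\cite{ABdRLNR21} we take the walk with few positive
answers, its division into stretches, the idea of confining troublesome vertex
sets by one small set, and the greedy construction of that set. The
simplification comes from three changes.
\begin{enumerate}
\item We count all the cuts together. No stretch has to be singled out, and so
  no notion of a dense set is needed.
\item We make all random choices in advance, as in a random restriction
  argument~\cite{BP96}, and we make them cell by cell. The walk then produces
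  common neighbourhoods that miss a set \emph{entirely}. There are no size
  thresholds and no adaptive coin flips to analyse.
\item The single graph property that remains follows from the existence of one
  vertex with suitable adjacencies. The candidates for this vertex are
  independent, so we need neither a Chernoff bound nor a union bound over all
  vertex sets.
\end{enumerate}

\paragraph{Related developments}
Pang~\cite{Pang21} extended the method of~\cite{ABdRLNR21} to a system that
allows some irregularity, for $k$ up to roughly $n^{1/3}$. He also proved an
average-case bound of $\exp(\Omega(k^{1-\varepsilon}))$ for general
resolution. We know of no other proofs of the regular resolution bound. De
Rezende, Potechin and Risse~\cite{dRPR24} proved average-case hardness of
clique for Sherali--Adams with bounded coefficients. A preprint of
Atserias~\cite{Atserias26} addresses worst-case instances for general
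resolution through a reduction from 3-SAT. See~\cite{dREGJR26} for a recent
overview and for results on the binary encoding.

\paragraph{Paper outline}
After the definitions in Section~\ref{sec:prelim}, we state the theorem in
Section~\ref{sec:statement}. Section~\ref{sec:hard} introduces the graph
property and derives the lower bound from it, and Section~\ref{sec:random}
establishes the property for random graphs. Section~\ref{sec:conclusion}
mentions what remains open.

\section{Preliminaries}
\label{sec:prelim}

Graphs $G=(V,E)$ are simple and have $n$ vertices, and $N(v)$ is the set of
neighbours of~$v$. We write $[t]=\{1,\dots,t\}$, and $\log$ is the natural
logarithm. In the Erd\H{o}s--R\'enyi distribution $\Gnp(n,p)$, each pair of
vertices is an edge with probability~$p$, independently of the other pairs.

\paragraph{Resolution}
A clause is a disjunction of literals, regarded as a set. The resolution rule
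derives $B\lor C$ from the premises $B\lor x$ and $C\lor\lnot x$, and is said
to \emph{resolve}~$x$. A \emph{refutation} of a set of clauses, called axioms,
is a sequence of clauses that ends in the empty clause~$\bot$ and in which
each member is an axiom or is derived from two earlier members. Its
\emph{length} is the number of members. Linking each derived clause to its
premises gives a directed acyclic graph. The refutation is \emph{regular} if
no path in this graph resolves the same variable twice.

\paragraph{Clique formulas}
Fix, independently of the edges, a partition of $V$ into \emph{blocks}
$V_1,\dots,V_k$ of size $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$. The formula
$\Block(G,k)$ has a variable $x_v$ for each vertex and the axioms
\begin{subequations}
\begin{align}
  &\textstyle\bigvee_{v\in V_i}x_v
  &&\text{for } i\in[k], \label{eq:clique-axiom}\\
  &\lnot x_u\lor\lnot x_v
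  &&\text{for distinct $u,v$ that are non-adjacent or share a block.}
  \label{eq:pair-axiom}
\end{align}
\end{subequations}
We call~\eqref{eq:clique-axiom} the \emph{clique axiom} of~$V_i$. For a
clause~$C$, let $\negv(C)=\{v:\lnot x_v\in C\}$.

The formula $\Clique(G,k)$ has variables $x_{v,i}$ for $v\in V$ and $i\in[k]$.
Its axioms are $\bigvee_{v\in V}x_{v,i}$ for each~$i$, together with
$\lnot x_{u,i}\lor\lnot x_{v,j}$ whenever either $i=j$ and $u\neq v$, or
$i\neq j$ and $\{u,v\}\notin E$. As observed in~\cite{BIS07}, setting
$x_{v,i}=0$ for all $v\notin V_i$ turns it into $\Block(G,k)$. Restricting a
regular refutation keeps it regular and does not lengthen it, so lower bounds
for $\Block(G,k)$ carry over to $\Clique(G,k)$.

\section{Clique Formulas on Random Graphs Are Hard}
\label{sec:statement}

We prove the following statement.

\begin{theorem}
  \label{thm:main}
  For every $\varepsilon\in(0,1)$ there is a $c>0$ such that the following
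  holds for all sufficiently large~$n$. Let $k\ge2$ be an integer and $\xi>1$
  a real number with
  \begin{equation}
    \label{eq:range}
    k^2\min\{k,\xi\}\le n^{1-\varepsilon},
  \end{equation}
  and let $\rG\sim\Gnp(n,n^{-2\xi/(k-1)})$. With probability at least
  $1-\exp(-\sqrt n)$, all regular resolution refutations of $\Block(\rG,k)$,
  and hence all those of $\Clique(\rG,k)$, have length at least
  $n^{ck/\xi^2}$.
\end{theorem}

The main result of~\cite{ABdRLNR21}, Theorem~4.1 there, is this bound for
$\Block(\rG,k)$ with $k\le n^{1/4-\varepsilon}$ and arbitrary $\xi>1$. It
follows from Theorem~\ref{thm:main} because then $k^3\le n^{3/4}$. Their
Theorem~4.2, proved separately in the conference version~\cite{ABdRLNR18}, is
the bound for $\Clique(\rG,k)$ with $k\sqrt\xi\le n^{1/2-\varepsilon}$. That
range is also covered by~\eqref{eq:range}, and we obtain it for the block
encoding as well.

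\section{Anchored Graphs Are Hard for Regular Resolution}
\label{sec:hard}

A walk through a refutation will reject the vertices of a set $P$ in $t$
batches $W_1,\dots,W_t$. Each vertex of $W_j$ will be rejected because it has
a non-neighbour in a certain small set~$R_j$. The property we need says that
the batches reveal something about the sets~$R_j$.

\begin{definition}[Anchored sets and graphs]
  \label{def:anchored}
  Let $\ell,t,s,D$ be positive integers and let $P$ be a non-empty subset of
  a block~$V_i$. A \emph{list} is a tuple $R=(R_1,\dots,R_t)$ of subsets of
  $V\setminus V_i$, each of size at most~$2\ell$. We write
  $\supp R=\bigcup_jR_j$. Let $(W_1,\dots,W_t)$ be a partition of~$P$, with
  empty parts allowed.
  \begin{itemize}
  \item A list $R$ \emph{excludes} the partition if, for each $j\in[t]$,
    every vertex of $W_j$ has a non-neighbour in~$R_j$.
  \item An \emph{anchor} for the partition is a set $S$ of at most $s$
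    vertices such that $|S\cap\supp R|\ge\ell$ for every list $R$ that
    excludes the partition.
  \end{itemize}
  The set $P$ is \emph{$(\ell,t,s)$-anchored} if each of its partitions into
  $t$ parts has an anchor. The graph is \emph{$(\ell,t,s,D)$-anchored} if
  every block contains $D$ pairwise disjoint $(\ell,t,s)$-anchored sets.
\end{definition}

\begin{remark}
  Complete $(k-1)$-partite graphs have short refutations~\cite{BGL13}, and it
  is easy to see why they lack the property. Suppose that $\ell t\ge k$ and
  that every colour has more than $s$ vertices outside~$V_i$. Split the
  colours into $t$ groups of at most~$\ell$, and partition $P$ accordingly.
  Any choice of one vertex of each colour outside $V_i$ gives an excluding
  list, and this choice can avoid any $s$ given vertices.
\end{remark}

\begin{theorem}
  \label{thm:hard}
  Let $G$ be $(\ell,t,s,D)$-anchored, where $\ell t\ge k$ and $s\ge\ell$.
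  Then the length $L$ of any regular resolution refutation of $\Block(G,k)$
  satisfies $L^t\ge D^\ell/\binom{s}{\ell}$.
\end{theorem}

Fix such a refutation~$\pi$. In each block fix $D$ disjoint anchored sets, and
call them \emph{cells}. A \emph{selection} is a set $X\subseteq V$ formed by
taking one cell from every block.

Each selection $X$ defines a \emph{walk} in $\pi$, which starts at $\bot$ and
stops at an axiom. Suppose that the current clause $C$ was derived by
resolving~$x_v$. The walk \emph{accepts} $v$ and moves to the premise with
$\lnot x_v$ if
\begin{enumerate}
  \itemsep0pt
\item[(i)] $v\in X$,
\item[(ii)] no vertex in the block of $v$ has been accepted so far, and
\item[(iii)] $v$ is adjacent to every vertex of $\negv(C)$.
\end{enumerate}
Otherwise it \emph{rejects} $v$ and moves to the premise with~$x_v$. Thus the
only literal that can enter the current clause is $\lnot x_v$ when $v$ is
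accepted, or $x_v$ when $v$ is rejected. The accepted vertices belong to $X$
and lie in distinct blocks, so there are at most $k$ of them.

\begin{claim}
  \label{claim:walk}
  The walk ends at the clique axiom of some block~$V_i$. Each $v\in V_i$ is
  rejected exactly once and is never accepted, and $x_v$ occurs in precisely
  those clauses of the walk that come after this rejection.
\end{claim}

\begin{proof}
  For every clause $C$ on the walk, $\negv(C)$ consists of accepted vertices.
  They lie in distinct blocks by~(ii), and they are pairwise adjacent
  by~(iii) and induction. So the last clause is not of the
  form~\eqref{eq:pair-axiom}, and it is the clique axiom of some~$V_i$.

  For $v\in V_i$, the literal $x_v$ is in the last clause but not in the
  first, so some step rejects~$v$. By regularity no other step
  resolves~$x_v$. Hence $v$ is never accepted, and this step is the only one
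  at which $x_v$ can enter. So $x_v$ is absent before this step, and it
  cannot disappear afterwards.
\end{proof}

Since $\ell t\ge k$, we can cut the walk into $t$ consecutive, possibly empty,
\emph{stretches} with at most $\ell$ acceptances each. Fix such a division for
every selection, and let stretch $j$ lead from the clause $C_{j-1}$ to the
clause~$C_j$. Then $C_0=\bot$ and $C_t$ is the clique axiom of a block~$V_i$.
Let $P=X\cap V_i$ be the selected cell of that block. The \emph{signature} of
the walk is
\[
  \sigma=(P,C_1,\dots,C_{t-1}).
\]
It also determines $C_t$. The cells are disjoint, and by
Claim~\ref{claim:walk} the cell $P$ contains a vertex whose variable is
resolved in~$\pi$. Hence there are at most $L$ possibilities for~$P$, and at
most $L^t$ signatures occur.

\begin{lemma}
  \label{lem:signature}
  For every signature $\sigma$ that occurs there is a set $S_\sigma$ of at
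  most $s$ vertices such that every walk with signature $\sigma$ accepts at
  least $\ell$ vertices of~$S_\sigma$.
\end{lemma}

\begin{proof}
  If some $\negv(C_j)$ has at least $\ell$ elements, let $S_\sigma$ consist
  of $\ell$ of them. Any walk through $C_j$ has accepted them all.

  Otherwise consider the sets
  \[
    W_j=\{v\in P: x_v\in C_j\setminus C_{j-1}\},\qquad j\in[t],
  \]
  which depend only on~$\sigma$. By Claim~\ref{claim:walk}, on any walk with
  signature $\sigma$ the set $W_j$ consists of the vertices of $P$ rejected
  in stretch~$j$. In particular $(W_1,\dots,W_t)$ is a partition of~$P$. Let
  $S_\sigma$ be an anchor for it.

  Take a walk with signature~$\sigma$, and let $R_j$ consist of
  $\negv(C_{j-1})$ and the vertices accepted in stretch~$j$. Then
  $|R_j|\le2\ell$. All vertices of $R_j$ are accepted, so none lies in the
  block of~$P$, and $R=(R_1,\dots,R_t)$ is a list. A vertex $v\in W_j$
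  satisfies (i) and~(ii) but is rejected at some clause $C$ of stretch~$j$.
  So it has a non-neighbour in $\negv(C)\subseteq R_j$. Thus $R$ excludes the
  partition, and $|S_\sigma\cap\supp R|\ge\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
  Let $\rX$ be a uniformly random selection. By Lemma~\ref{lem:signature},
  there is always a signature $\sigma$ such that $\rX$ contains $\ell$
  vertices of $S_\sigma$ from distinct blocks. Any $\ell$ fixed vertices from
  distinct blocks all lie in $\rX$ with probability at most~$D^{-\ell}$. A
  union bound gives $1\le L^t\binom{s}{\ell}D^{-\ell}$.
\end{proof}

\section{Random Graphs Are Anchored with High Probability}
\label{sec:random}

Let $\varepsilon,n,k,\xi$ be as in Theorem~\ref{thm:main}, and put
$p=n^{-2\xi/(k-1)}$. All requirements that $n$ be large depend only
on~$\varepsilon$. Set
\[
  \gamma=\frac{\varepsilon}{11},\qquad
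  a=\lceil n^\gamma\rceil,\qquad
  \ell=\Bigl\lfloor\frac{\gamma(k-1)}{2\xi}\Bigr\rfloor,
\]
so that $p^\ell\ge 1/a$. When $\ell\ge1$, also set
\[
  t=\lceil k/\ell\rceil,\qquad s=2\ell ta^4,\qquad D=6ta^5 .
\]
In that case $\ell\ge\gamma(k-1)/(4\xi)$ and $k\le\ell t\le2k$, which gives
\begin{equation}
  \label{eq:params}
  \ell\ge\frac{\gamma k}{8\xi},\qquad
  t\le\frac{16}{\gamma}\min\{k,\xi\},\qquad
  s\le4ka^4 .
\end{equation}

\begin{theorem}
  \label{thm:random}
  If $\ell\ge1$ and $n$ is large, then $\rG\sim\Gnp(n,p)$ is
  $(\ell,t,s,D)$-anchored with probability at least $1-\exp(-\sqrt n)$.
\end{theorem}

We first deduce the main theorem from this.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $c=\gamma^3/128$, and let $L$ be the length of a regular refutation of
  $\Block(\rG,k)$.

  If $\ell=0$, then $k<4\xi/\gamma$, so $ck/\xi^2<1/2$. The axioms
  \eqref{eq:pair-axiom} are satisfiable on their own. Hence the refutation
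  uses a clique axiom and resolves all its variables, and
  $L\ge\lfloor n/k\rfloor+1\ge\sqrt n$.

  If $\ell\ge1$, then by Theorem~\ref{thm:random} we may assume that $\rG$ is
  $(\ell,t,s,D)$-anchored. Since
  $\binom{s}{\ell}\le(\e s/\ell)^\ell\le(D/a)^\ell$, Theorem~\ref{thm:hard}
  gives $L^t\ge a^\ell$. By~\eqref{eq:params},
  $L\ge n^{\gamma\ell/t}\ge n^{ck/\xi^2}$.
\end{proof}

Theorem~\ref{thm:random} rests on an estimate for a single set. The underlying
fact, that a random set is fairly likely to contain a member of a large family
with small overlaps, is in the spirit of Rossman's
quasi-sunflowers~\cite{Rossman14}.

\begin{lemma}
  \label{lem:cell}
  If $\ell\ge1$ and $n$ is large, then a fixed non-empty subset $P$ of a
  block fails to be $(\ell,t,s)$-anchored with probability at most
  $n^s\exp(-|P|/(3a))$.
\end{lemma}

\begin{proof}
  Call a sequence of $a^4$ lists $R^1,\dots,R^{a^4}$ \emph{scattered} if, for
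  each~$h$, fewer than $\ell$ vertices of $\supp R^h$ lie in
  $\bigcup_{g<h}\supp R^g$. Call $v\in P$ a \emph{survivor} of the sequence
  if for every $j\in[t]$ there is an $h$ with $R^h_j\subseteq N(v)$.

  Suppose that a partition $(W_1,\dots,W_t)$ of $P$ has no anchor. Then we can
  choose, one list at a time, a scattered sequence of lists that all exclude
  it. Indeed, the supports chosen so far contain at most $2\ell ta^4=s$
  vertices in total. Their union is not an anchor, so some excluding list has
  fewer than $\ell$ vertices in it. The resulting sequence has no survivor,
  since a vertex of $W_j$ has a non-neighbour in $R^h_j$ for every~$h$.

  There are at most $(n^{2\ell})^{ta^4}=n^s$ scattered sequences. For a fixed
  one, whether $v\in P$ survives depends only on the edges from $v$ to other
  blocks, so these events are independent. It therefore suffices to show that
  each $v\in P$ survives with probability at least $1/(3a)$.

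  Expose the edges at $v$ in $a^4$ rounds, where round $h$ exposes the pairs
  between $v$ and $\supp R^h$ that have not been exposed before. Call round
  $h$ \emph{open} if $v$ is adjacent to all vertices of $\supp R^h$ that were
  handled in earlier rounds. This is decided before the round begins, and it
  has probability at least $p^\ell\ge1/a$. The number $\rZ$ of open rounds
  thus satisfies $\mathbb{E}[\rZ]\ge a^3$ and $\rZ\le a^4$, whence
  \[
    \Pr[\rZ\ge a^3/2]\ge\frac1{2a}.
  \]
  Now fix $j\in[t]$. Conditioned on any outcome of the earlier rounds that
  makes round $h$ open, we have $R^h_j\subseteq N(v)$ with probability at
  least $p^{2\ell}\ge a^{-2}$. So the probability that there are at least
  $a^3/2$ open rounds and $R^h_j\not\subseteq N(v)$ in all of them is at most
  $(1-a^{-2})^{a^3/2}\le\e^{-a/2}$. Summing over $j$, we find that $v$
  survives with probability at least
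  \[
    \frac1{2a}-t\,\e^{-a/2}\ge\frac1{3a},
  \]
  because $t\le n$, $a\ge n^\gamma$ and $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
  In each block fix $2D$ disjoint sets of size $d=\lfloor n/(2kD)\rfloor$. By
  \eqref{eq:params} and~\eqref{eq:range},
  \[
    \frac{n}{2kD}\cdot\frac1{as}
    \ge\frac{n}{48k^2ta^{10}}
    \ge\frac{\gamma n^{\varepsilon}}{768a^{10}}
    =\Omega(n^\gamma).
  \]
  For large $n$ we therefore have $d\ge n/(4kD)$ and
  $d/(12a)\ge s\log n+\log4$. By Lemma~\ref{lem:cell}, each of our sets fails
  to be anchored with probability at most $\frac14\e^{-d/(4a)}$.

  Whether a set is anchored depends only on the edges joining it to other
  blocks, so the failures within one block are independent. The probability
  that some block has $D$ or more failures is thus at most
  \[
    k\binom{2D}{D}4^{-D}\e^{-Dd/(4a)}
    \le k\exp\Bigl(-\frac{n}{16ka}\Bigr)
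    \le\exp(-\sqrt n),
  \]
  where the last step uses $ka\le2n^{1/2-\varepsilon/2+\gamma}$ and
  $\gamma<\varepsilon/2$. Outside this event, every block contains $D$
  disjoint anchored sets.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

Regularity enters the proof only in Claim~\ref{claim:walk}, and only for the
variables of the block in which the walk ends. In a general refutation the
walk might accept a vertex of that block, drop it from the current clause, and
meet it again later. Condition~(ii) would then reject the rest of the cell for
a reason unrelated to the graph. Whether an $n^{\Omega(k)}$ bound holds for
general resolution on random graphs remains, as far as we know, open.

A more modest question concerns the density. The largest cliques of $\rG$
typically have size $O(k/\xi+1)$, and going through all cliques gives a
regular refutation of length $n^{O(k/\xi+1)}$. Our exponent, like that
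of~\cite{ABdRLNR21}, is smaller by a factor of order~$\xi$. In our argument
this loss is the number $t$ of entries in a signature, and it would be
interesting to remove it.

\end{document}
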